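# The Smallest Radius for Projection Inference in Set-Identified SVARs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gafarov, Meier and Montiel Olea (2025) obtain simultaneous confidence regions for set-identified impulse responses by projecting a Wald ellipsoid with $d$ degrees of freedom, where $d$ is the number of reduced-form parameters. We determine how far the radius can be reduced. For arbitrary identifying restrictions, a calibrated radius gives a region that lies inside theirs, is uniformly valid, and has asymptotic size exactly $1-\alpha$ unless it sits at an arbitrarily small floor. For semialgebraic restrictions the radius converges, up to that floor, to the smallest limit compatible with uniform validity. This holds even where the bounds of the identified set are kinked or discontinuous. For a single response, $k$ degrees of freedom suffice outside a set of dimension $d-k$, and this is sharp. We also show how to retain robust Bayesian credibility, and we give a sharp closed-form radius that does not depend on $d$.

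## 1. Introduction

In a Structural Vector Autoregression (SVAR) with sign restrictions, the data reveal only a set of impulse responses. The bounds of this set are value functions of nonlinear programs indexed by the reduced-form parameters. They can have kinks when several restrictions bind, and they can jump when a part of the feasible set disappears.

Gafarov, Meier and Montiel Olea (2025) [henceforth, GMM] show that projection is immune to these irregularities. They maximize and minimize each response over a $1-\alpha$ Wald ellipsoid for the $d$ reduced-form parameters. The resulting region has asymptotic coverage and robust Bayesian credibility of at least $1-\alpha$, whatever the restrictions. Its drawback is a radius of order $\sqrt d$. GMM calibrate the radius for a robust Bayesian, but they do not remove the frequentist conservatism at the same level of generality.

This paper does so. Our main result replaces the inequality in their coverage theorem by an equality, for a region contained in theirs, with no regularity assumption on the bounds. For the restrictions used in practice, we then show that no uniformly valid procedure has a smaller limiting radius.

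Section 2 summarizes the results and earlier work. Section 3 contains the frequentist theory and Section 4 its robust Bayesian counterpart. Section 5 derives the closed-form radius. Section 6 discusses computation and examples, and Section 7 concludes. Longer proofs are in the Appendix.

## 2. Overview and Related Literature

### 2.1. Overview

A projection region covers a given response when the reduced-form estimator is close enough to parameters that can generate values on either side of it. Coverage therefore depends on distances to closed sets. However irregular these sets are, their distance functions form a compact family. This replaces the smoothness conditions that calibration usually requires.

**Exact Size:** We compute the radius needed at each reduced-form parameter near the estimate and take the largest. The region is uniformly valid, and its coverage tends to $1-\alpha$ along a sequence of data generating processes approaching the true one (Theorem 3.1).

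**Optimality:** For semialgebraic restrictions, the radius converges to a constant $r^*$ determined by the data generating process. No uniformly valid region, of any shape, fits asymptotically inside a projection region of smaller radius (Theorem 3.2). The degrees of freedom in $r^*$ are governed by the codimension of the singularity rather than by $d$ (Theorem 3.3).

**Robust Credibility:** Combining our radius with GMM's Bayesian calibration retains both of their guarantees. Both become exact where the bounds are smooth (Theorem 4.1).

**A Closed Form:** Suppose the restrictions concern $s$ shocks and $m$ dynamic responses. Then $m+s(s-1)/2+1$ degrees of freedom suffice for one response, however many sign, zero and elasticity restrictions are imposed on impact. At horizons beyond the lag length we need a relaxation barely larger than $1/T$ (Theorem 5.1).

### 2.2. Related Literature

a) Maximizing a critical value over a preliminary confidence set is an idea of Berger and Boos (1994) and Silvapulle (1996); see also Dufour (2006) and Xiong (2017). The construction closest to ours is that of Stanley et al. (2025). They calibrate the radius of an optimization-based interval in this way, for a scalar functional under Gaussian noise with known covariance. We do not claim the device. Our contribution is its validity for arbitrary bounds under only a central limit theorem, together with its exactness and optimality.

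b) Calibrated projection is due to Kaido, Molinari and Stoye (2019). They linearize smooth moment inequalities inside a box, which introduces some conservatism. Bugni, Canay and Shi (2017) use a profiled statistic, and GMM leave open its adaptation to SVARs. Our statistic is a profiled Wald distance and is not linearized. Granziera, Moon and Schorfheide (2018) give Bonferroni intervals for sign-restricted SVARs, and Gafarov, Meier and Montiel Olea (2018) give delta-method intervals for restrictions on one shock.

c) Limit laws of distance statistics at a fixed singular point go back to Chernoff (1954) and, for semialgebraic sets, Drton (2009). Uniformly valid critical values are given by Andrews and Mikusheva (2016) under curvature bounds, and by Bei and Navjeevan (2026) for smooth functions with a vanishing gradient. We need neither kind of structure.

d) Robust credibility is the criterion of Giacomini and Kitagawa (2021). Kitagawa et al. (2020) show that credibility and coverage can disagree for nondifferentiable functions. Section 6.2 gives an instance for GMM's calibration.

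## 3. Model, Assumptions, and Frequentist Results

### 3.1. Model

Consider the $n$-dimensional SVAR
$$Y_t=A_1Y_{t-1}+\dots+A_pY_{t-p}+B\varepsilon_t,$$
where the $\varepsilon_t$ are i.i.d. with mean zero and identity covariance. Let $A=(A_1,\dots,A_p)$, $\Sigma=BB'$ and $\mu=(\mathrm{vec}(A)',\mathrm{vech}(\Sigma)')'\in\mathbb R^d$. Let $C_0=I_n$ and $C_k(A)=\sum_{l=1}^{\min(k,p)}C_{k-l}(A)A_l$. The coefficients of interest are
$$\lambda_h(A,B)=e_{i_h}'C_{k_h}(A)Be_{j_h},\qquad h=1,\dots,H.$$
Cumulative responses are handled identically.

The restrictions take the form $B\in\mathcal R(\mu)$. For measurability only, the graph of $\mathcal R$ is assumed to be Borel. The identified set is
$$\mathcal I(\mu)=\{(\lambda_h(A,B))_{h\le H}: BB'=\Sigma,\ B\in\mathcal R(\mu)\}.$$
Write $\overline v_h(\mu)$ and $\underline v_h(\mu)$ for the supremum and infimum of its $h$-th coordinate. Set $v_h=\overline v_h$ and $v_{H+h}=-\underline v_h$, with value $-\infty$ when $\mathcal I(\mu)$ is empty.

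Let $\widehat\mu_T$ be the least squares estimator and $\widehat\Omega_T$ a positive definite estimator of its asymptotic variance. With $\|x\|_\Omega=(x'\Omega^{-1}x)^{1/2}$, define
$$E_T(r)=\{\mu:\sqrt T\|\widehat\mu_T-\mu\|_{\widehat\Omega_T}\le r\},\qquad 
CS_T(r)=\prod_{h=1}^H\Big[\inf_{E_T(r)}\underline v_h,\ \sup_{E_T(r)}\overline v_h\Big].$$
We call $r$, rather than $r^2$, the radius. Fix $\alpha\in(0,1/2)$. Let $z_{1-\alpha}$ be the standard normal quantile and $\chi_k=(\chi^2_{k,1-\alpha})^{1/2}$. GMM's region is $CS_T(\chi_d)$.

**Targets:** One may wish to cover either the structural coefficients or their identified set. We treat both cases at once by letting $\Theta$ be one of
$$\Theta^{\rm par}=\{(\mu,\{\lambda\}):\lambda\in\mathcal I(\mu)\},\qquad \Theta^{\rm set}=\{(\mu,\mathcal I(\mu)):\mathcal I(\mu)\ne\emptyset\}.$$
An element $\theta=(\mu,L)$ of $\Theta$ is a *target*. Let $\mathcal P$ be a class of data generating processes that satisfy the restrictions. A region $\mathcal C_T$ is *uniformly valid* if
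$$\liminf_{T\to\infty}\ \inf_{P\in\mathcal P}\ \inf_{L:(\mu(P),L)\in\Theta}P(L\subseteq \mathcal C_T)\ge1-\alpha.$$

### 3.2. Assumptions for frequentist inference

**Assumption 3.1.** There are matrices $\Omega(P)$, with eigenvalues bounded away from zero and infinity over $\mathcal P$, such that along every sequence $P_T\in\mathcal P$,
$$\Omega(P_T)^{-1/2}\sqrt T(\widehat\mu_T-\mu(P_T))\overset{d}{\to}Z\sim\mathcal N(0,I_d),\qquad\widehat\Omega_T-\Omega(P_T)\overset{p}{\to}0.$$

This is stronger than GMM's high-level assumption that the Wald ellipsoid is uniformly valid. It is, however, the usual way to verify that assumption in stable VARs, and it does not involve the restrictions.

Statements about exactness and optimality also require that $\mathcal P$ contain the neighbors of a given process.

**Definition 3.1.** Let $P_0\in\mathcal P$, $\mu_0=\mu(P_0)$ and $\Omega_0=\Omega(P_0)$. The process $P_0$ is *interior* if, for each $\mu$ near $\mu_0$ with $\mathcal I(\mu)\neq\emptyset$, there is $P_\mu\in\mathcal P$ with reduced form $\mu$ such that:

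- $\Omega(P_\mu)\to\Omega_0$ as $\mu\to\mu_0$;
- the laws of the sample under $P_{\mu_T}$ and $P_0$ are mutually contiguous whenever $\sqrt T(\mu_T-\mu_0)$ is bounded.

By local asymptotic normality, a stable Gaussian SVAR is interior if $\mathcal P$ contains the nearby Gaussian SVARs that satisfy the restrictions. The point $\mu_0$ may lie on the boundary of $\{\mu:\mathcal I(\mu)\ne\emptyset\}$.

### 3.3. Main result concerning exact size

Fix a target $\theta=(\mu,L)$. For $h\le H$, let $\ell_h=\sup_{\lambda\in L}\lambda_h$ and $\ell_{H+h}=-\inf_{\lambda\in L}\lambda_h$. Let $v_h^+$ be the upper semicontinuous envelope of $v_h$, and put
$$M_h(\theta)=\{\mu':v_h^+(\mu')\ge\ell_h\},\qquad N_T(\theta)=\big(\sqrt T(M_h(\theta)-\mu)\big)_{h\le2H}.$$
Then $N_T(\theta)$ belongs to the space $\mathbb S$ of $2H$-tuples of closed subsets of $\mathbb R^d$ that contain the origin. We give $\mathbb S$ the topology of pointwise convergence of the Euclidean distance functions. For $N\in\mathbb S$, let
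$$S(x;N,\Omega)=\max_{h\le2H}\ \min_{y\in N_h}\|x-y\|_\Omega,$$
and let $q(N,\Omega)$ be the $1-\alpha$ quantile of $S(\Omega^{1/2}Z;N,\Omega)$. Because $0\in N_h$, we have $q\le\chi_d$.

The statistic $S_T(\theta)=S(\sqrt T(\widehat\mu_T-\mu);N_T(\theta),\widehat\Omega_T)$ determines coverage:
$$\{S_T(\theta)<r\}\subseteq\{L\subseteq CS_T(r)\}\subseteq\{S_T(\theta)\le r\}.\tag{3.1}$$
Indeed, coverage means that $\sup_{E_T(r)}v_h\ge\ell_h$ for all $h\le 2H$. This inequality holds if $M_h(\theta)$ meets the interior of $E_T(r)$. Conversely, by compactness it implies that $M_h(\theta)$ meets $E_T(r)$.

**The Calibrated Radius:** Write $c_T(\theta,\Omega)=q(N_T(\theta),\Omega)$. Choose $K_T\to\infty$ with $\log K_T=o(\log T)$, and choose any floor $\underline r\in(0,z_{1-\alpha})$. Define
$$\widehat r_T=\max\Big\{\underline r,\ \sup\big\{c_T(\theta,\widehat\Omega_T):\theta=(\mu,L)\in\Theta,\ \sqrt T\|\widehat\mu_T-\mu\|_{\widehat\Omega_T}<K_T\big\}\Big\}.\tag{3.2}$$
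We call the targets in this supremum the *search set*. The floor can be arbitrarily small. It only keeps the radius away from a possible atom of $S$ at zero.

**Lemma 3.1.**

a) *The space $\mathbb S$ is compact and metrizable, and $S$ and $q$ are jointly continuous in their arguments.*

b) *The law of $S(\Omega^{1/2}Z;N,\Omega)$ has no atom in $(0,\infty)$.*

c) *Let Assumption 3.1 hold, and take any sequences $P_T\in\mathcal P$ and $N_T\in\mathbb S$. Then*
$$\sup_{N\in\mathbb S}|q(N,\widehat\Omega_T)-q(N,\Omega(P_T))|\overset{p}{\to}0.$$
*Moreover, every subsequence has a further subsequence along which $(N_T,\Omega(P_T))$ converges to some $(N,\Omega)$ and*
$$S\big(\sqrt T(\widehat\mu_T-\mu(P_T));N_T,\widehat\Omega_T\big)\overset{d}{\to}S_\infty\equiv S(\Omega^{1/2}Z;N,\Omega).$$

*Proof.* See Appendix A. ∎

**Theorem 3.1 (Exact Size for Arbitrary Restrictions).** *Let Assumption 3.1 hold.*

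a) *The region $CS_T(\widehat r_T)$ is contained in $CS_T(\chi_d)$ in every sample, and it is uniformly valid.*

b) *Let $P_0$ be interior, with $\liminf_TP_0(\widehat r_T>\underline r)>0$. Then there are targets $(\mu_T,L_T)$ with $\mu_T\to\mu_0$ and $P_{\mu_T}(L_T\subseteq CS_T(\widehat r_T))\to1-\alpha$. Hence, if one such $P_0$ exists,*
$$\lim_{T\to\infty}\ \inf_{P\in\mathcal P}\ \inf_{L:(\mu(P),L)\in\Theta}P\big(L\subseteq CS_T(\widehat r_T)\big)=1-\alpha.$$

*Proof.* a) The inclusion holds because $\widehat r_T\le\chi_d$. Take any $P_T\in\mathcal P$ and targets $\theta_T=(\mu(P_T),L_T)$. Pass to a subsequence as in Lemma 3.1c, with $N_T=N_T(\theta_T)$. The search set contains $\theta_T$ with probability tending to one. Hence $\widehat r_T\ge r-o_p(1)$, where $r=\max\{\underline r,q(N,\Omega)\}>0$. By (3.1) and Lemma 3.1b, the lower limit of the coverage probability is at least
$$\Pr(S_\infty<r)=\Pr(S_\infty\le r)\ge1-\alpha.$$

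b) We find a target that is nearly least favorable in its own search set, using a penalization in the manner of Ekeland (1974). Write $\|\cdot\|$ for $\|\cdot\|_{\Omega_0}$. Let $\theta_T=(\mu_T,L_T)$ come within $1/T$ of the supremum over $\Theta$ of
$$c_T(\theta,\Omega_0)-K_T^{-2}\sqrt T\|\mu-\mu_0\|.$$
This supremum is nonnegative. Thus $\sqrt T\|\mu_T-\mu_0\|\le(\chi_d+1)K_T^2$, and $\mu_T\to\mu_0$. Every target satisfies
$$c_T(\theta,\Omega_0)\le c_T(\theta_T,\Omega_0)+K_T^{-2}\sqrt T\big(\|\mu-\mu_0\|-\|\mu_T-\mu_0\|\big)+1/T.\tag{3.3}$$

Under $P_0$, with probability tending to one, $\sqrt T\|\mu-\mu_0\|\le3K_T$ throughout the search set. By (3.3) and Lemma 3.1c, the supremum in (3.2) is then at most $c_T(\theta_T,\Omega_0)+o_p(1)$. The hypothesis on the floor therefore gives $\liminf_T c_T(\theta_T,\Omega_0)\ge\underline r$.

Under $P_{\mu_T}$, with probability tending to one, the search set contains $\theta_T$ and $\sqrt T\|\mu-\mu_T\|\le3K_T$ throughout it. By (3.3), the triangle inequality and Lemma 3.1,
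$$\widehat r_T=c_T(\theta_T,\Omega_0)+o_p(1).$$
Along any subsequence as in Lemma 3.1c, it follows that $\widehat r_T\overset{p}{\to}q(N,\Omega_0)>0$. The distribution function of $S_\infty$ is continuous at this quantile, so it equals $1-\alpha$ there. Now apply (3.1). ∎

Part b cannot be strengthened to exact coverage at every process, under any rule for the radius. Suppose that $H=1$, $B$ is unrestricted, and $e_{i_1}'C_{k_1}(A)=0$ at the true $A$. The identified set is $\{0\}$, and by sign symmetry every projection region contains it.

### 3.4. Optimality of the calibrated radius

For $\mu_0$ with a nonempty identified set, and with $|\cdot|$ the Euclidean norm, define
$$g_T(K)=\sup\{c_T(\theta,\Omega):\theta\in\Theta,\ \sqrt T|\mu-\mu_0|\le K\},\qquad r^*(\mu_0,\Omega)=\lim_{K\to\infty}\liminf_{T\to\infty}g_T(K).$$
This is the radius required by processes that cannot be consistently distinguished from $\mu_0$. The search set in (3.2) is larger, so $\widehat r_T$ could in principle exceed $r^*$ or fail to converge. The next theorem shows that neither happens, apart from the floor.

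Call the restrictions *semialgebraic* if the graph of $\mathcal R$ is a finite union of sets defined by finitely many polynomial equations and inequalities. Sign, zero, long-run, elasticity and shape restrictions all qualify, on any number of shocks.

**Theorem 3.2 (Smallest Limiting Radius).** *Let Assumption 3.1 hold and let the restrictions be semialgebraic. Take any $P_0\in\mathcal P$ and put $r^*=r^*(\mu_0,\Omega_0)$.*

a) *Under $P_0$, $\widehat r_T\overset{p}{\to}\max\{\underline r,r^*\}$.*

b) *If $P_0$ is interior, then every uniformly valid region $\mathcal C_T$ satisfies*
$$\limsup_{T\to\infty}P_0\big(\mathcal C_T\subseteq CS_T(r)\big)<1\quad\text{for all }0\le r<r^*.$$
*In particular, no uniformly valid radius has a probability limit below $r^*$.*

The proof uses two standard facts (Bochnak, Coste and Roy, 1998; van den Dries and Miller, 1996).

- **(S1)** A set defined from semialgebraic sets by a first-order formula is semialgebraic.
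- **(S2)** A semialgebraic subset of $\mathbb R$ is a finite union of points and intervals. A semialgebraic function on a half-line is eventually zero or asymptotic to $at^\beta$, with $a\neq0$, as $t\to\infty$.

*Proof.* a) Take $\Omega=\Omega_0$ in $g_T$. For each fixed $K$, the supremum in (3.2) lies between $g_T(K)-o_p(1)$ and $g_T(K_T^2)+o_p(1)$. It therefore suffices to show that $\overline r\equiv\limsup_Tg_T(K_T^2)$ is at most $r^*$.

By Lemma 3.1a, along a subsequence there are targets $\theta_T$ with
$$\sqrt T|\mu_T-\mu_0|\le K_T^2,\qquad N_T(\theta_T)\to N,\qquad q(N,\Omega_0)=\overline r.$$
Fix $\eta>0$. By continuity, $q(\cdot,\Omega_0)>\overline r-\eta$ on a neighborhood of the form
$$\mathcal U=\{N':|\mathrm{dist}(x_i,N'_h)-\mathrm{dist}(x_i,N_h)|<\delta\text{ for all }i,h\},$$
where the $x_i$ are finitely many points. For real $t>0$, define
$$R(t)=\inf\big\{t|\mu-\mu_0|:\theta=(\mu,L)\in\Theta,\ \big(t(M_h(\theta)-\mu)\big)_{h\le 2H}\in\mathcal U\big\}.$$

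A target enters this definition only through $(\mu,\ell_1,\dots,\ell_{2H})$, which ranges over a semialgebraic set. So (S1) shows that $\{t:R(t)<\infty\}$ is semialgebraic, as is $R$ on that set. Along the subsequence, $R(\sqrt T)\le K_T^2$ eventually, and $K_T^2$ grows more slowly than any positive power of $T$. By (S2), $R$ is finite and bounded on a half-line.

Hence there is a $K$ such that $g_T(K)>\overline r-\eta$ for *all* large $T$. This gives $r^*\ge\overline r-\eta$.

b) There are $r'>r$ and targets $\theta_T=(\mu_T,L_T)$, with $\sqrt T(\mu_T-\mu_0)$ bounded, such that $c_T(\theta_T,\Omega_0)\ge r'$ for all large $T$. Suppose that $P_0(\mathcal C_T\subseteq CS_T(r))\to1$ along a subsequence. By contiguity the same holds under $P_{\mu_T}$. Along a further subsequence, (3.1) and Lemma 3.1 give
$$\limsup P_{\mu_T}(L_T\subseteq \mathcal C_T)\le\Pr(S_\infty\le r)<1-\alpha,$$
because the $1-\alpha$ quantile of $S_\infty$ is at least $r'$. This contradicts uniform validity. ∎

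The next result says how large the optimal radius can be, and on how large a set.

**Theorem 3.3 (Degrees of Freedom and Codimension).** *Let the restrictions be semialgebraic and let $1\le k\le d$. Outside a countable union of semialgebraic sets of dimension at most $d-k$, every $\mu_0$ with $\mathcal I(\mu_0)\ne\emptyset$ satisfies*
$$r^*(\mu_0,\Omega)^2\le\chi^2_{k,1-\alpha/H}\quad\text{for all positive definite }\Omega.$$
*For $H=1$ and each $k<d$, there is a model in which $r^*=\chi_{k+1}$ on a manifold of dimension $d-k$.*

*Proof.* See Appendix B. ∎

For one response, then, GMM's $d$ degrees of freedom can be needed only on a set of dimension one.

The limit is explicit when the bounds are smooth, and also at the kinks where an upper bound is a minimum of smooth functions.

**Corollary 3.1.** *Let Assumption 3.1 hold, with $\Theta=\Theta^{\rm set}$. Suppose that near $\mu_0$ the $v_h$ are finite and not all constant. Suppose that each nonconstant $v_h$ is the minimum of finitely many $C^1$ functions that agree at $\mu_0$, and that their gradients $a_{hl}$ at $\mu_0$ satisfy $\min_l a_{hl}'u_h>0$ for some $u_h$. Put $N^0_h=\{x:a_{hl}'x\ge0\text{ for all }l\}$, and $N^0_h=\mathbb R^d$ for constant $v_h$.*

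a) *Under $P_0$, $\widehat r_T\overset{p}{\to}r^*=q(N^0,\Omega_0)\ge z_{1-\alpha}$, and $P_0(\mathcal I(\mu_0)\subseteq CS_T(\widehat r_T))\to1-\alpha$.*

b) *Suppose also that each minimum has one term (the smooth case) and that $P_0$ is interior. Then every uniformly valid data-dependent radius $\widetilde r_T\le\widehat r_T$ satisfies $\widehat r_T-\widetilde r_T\overset{p}{\to}0$ under $P_0$.*

*Proof.* See Appendix C. ∎

In the smooth case, $r^*$ is the $1-\alpha$ quantile of $\max_ha_h'\Omega_0^{1/2}Z/(a_h'\Omega_0a_h)^{1/2}$, with the maximum taken over the nonconstant bounds. This is a sup-$t$ critical value (Montiel Olea and Plagborg-Møller, 2019). Appendix C also shows that every $P_0$ in the corollary meets the floor condition of Theorem 3.1b, for either choice of $\Theta$.

## 4. Robust Bayesian Credibility

Fix a prior on $\mu$ under which the identified set is nonempty. The robust credibility $RC_T(r)$ is the infimum, over all conditional priors for $B$ given $\mu$, of the posterior probability that $\lambda\in CS_T(r)$.

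As in Giacomini and Kitagawa (2021), $RC_T(r)$ equals the posterior probability of $\{\mu:\mathcal I(\mu)\subseteq CS_T(r)\}$. On that event every conditional prior places $\lambda$ in the region. Off it, a conditional prior can select a $B$ that places $\lambda$ outside.

We use the Bernstein–von Mises condition that GMM impose for their asymptotic calibration.

**Assumption 4.1.** Under $P_0$, the total variation distance between the posterior of $\mu$ and $\mathcal N(\widehat\mu_T,\widehat\Omega_T/T)$ tends to zero in probability.

Let $G_T(r)$ be the probability of $\{\mu:\mathcal I(\mu)\subseteq CS_T(r)\}$ under this normal law. GMM's calibrated radius is $\widehat r^B_T=\inf\{r\ge0:G_T(r)\ge1-\alpha\}$. Since the infimum need not be attained, we use
$$\widehat r^+_T=\max\big\{\widehat r_T,\ \min\{\widehat r^B_T+1/T,\ \chi_d\}\big\}.$$

**Theorem 4.1 (Joint Frequentist and Robust Bayesian Calibration).** *Let Assumptions 3.1 and 4.1 hold. The region $CS_T(\widehat r_T^+)$ is contained in $CS_T(\chi_d)$, is uniformly valid, and has $RC_T(\widehat r_T^+)\ge1-\alpha-o_p(1)$ under $P_0$. In the smooth case of Corollary 3.1, its coverage of the identified set and its robust credibility both converge to $1-\alpha$.*

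*Proof.* The first two claims follow from $\widehat r_T\le\widehat r^+_T\le\chi_d$. The function $G_T$ is nondecreasing. Also $G_T(\chi_d)\ge1-\alpha$, because $E_T(\chi_d)$ has normal probability $1-\alpha$. Hence $G_T(\widehat r^+_T)\ge1-\alpha$. Assumption 4.1 gives $\sup_r|RC_T(r)-G_T(r)|\overset{p}{\to}0$, which proves the third claim.

In the smooth case, put $\sigma_h=(a_h'\Omega_0a_h)^{1/2}$ for each nonconstant bound. A first-order expansion gives
$$\sup_{E_T(r)}v_h=v_h(\widehat\mu_T)+r\sigma_h/\sqrt T+o_p(T^{-1/2}).$$
Expanding $v_h$ at the normal draw in the same way shows that, for each $r>0$,
$$G_T(r)\overset{p}{\to}\Pr\big(\max_ha_h'\Omega_0^{1/2}Z/\sigma_h\le r\big).$$
This limit is continuous and strictly increasing, and it equals $1-\alpha$ at $r^*$. By monotonicity, $\widehat r_T^B\overset{p}{\to}r^*$. Thus $\widehat r_T^+\overset{p}{\to}r^*$ and $G_T(\widehat r^+_T)\overset{p}{\to}1-\alpha$. Coverage converges as in Corollary 3.1a. ∎

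## 5. A Closed-Form Radius

For coverage of the structural coefficients ($\Theta=\Theta^{\rm par}$), the dependence on $d$ can be removed without simulation. Let $B_s=(b_1,\dots,b_s)$ be the first $s$ columns of $B$. Suppose that the $\lambda_h$ are responses to these shocks and that the restrictions are
$$b_j\in\mathcal K_j\quad(j\le s),\qquad\psi(A,B_s)\in\mathcal D.\tag{5.1}$$
Each $\mathcal K_j$ is a cone, meaning any set closed under multiplication by positive numbers. It can encode any number of sign, zero and elasticity restrictions on impact. The set $\mathcal D\subseteq\mathbb R^m$ is arbitrary. Put $\nu=m+s(s-1)/2$ and define
$$\rho^2=\text{the }1-\alpha\text{ quantile of }\ V+\max_{h\le H}\xi_h^2,$$
where $V\sim\chi^2_\nu$ and the $\xi_h\sim\mathcal N(0,1)$ are all independent. For $H=1$, $\rho=\chi_{\nu+1}$.

**Theorem 5.1 (Sharp Closed-Form Radius).** *Let Assumption 3.1 and (5.1) hold. Suppose that $\{\mu(P):P\in\mathcal P\}$ lies in a compact set on which $A$ is stable and $\Sigma$ is positive definite.*

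a) *If the entries of $\psi$ are distinct response coefficients at horizons $1,\dots,p$, and every $k_h\le p$, then $CS_T(\rho)$ is uniformly valid.*

b) *Let $\psi$ and the $\lambda_h$ be any $C^2$ functions of stable $A$ and of $B_s$, and let $T\delta_T\to\infty$. Then $CS_T(\rho)$ is uniformly valid after $\mathcal D$ is replaced by its $\delta_T$-neighborhood and each interval is extended by $\delta_T$ at both ends. No rank condition is needed.*

c) *If $m+H\le nsp$, there is a model as in part a for which every constant radius below $\rho$ is invalid.*

*Proof.* See Appendix D. ∎

When $\rho>\chi_d$, one keeps GMM's region. We do not know whether the relaxation in part b is necessary for impulse responses at horizons beyond $p$.

## 6. Implementation and Examples

### 6.1. Calibration as a mathematical program

If the graph of $\mathcal R$ is closed, the bounds are attained and $v_h^+=v_h$. For a draw $\mu^*\sim\mathcal N(\mu,\widehat\Omega_T/T)$ and $h\le H$, the scaled distance to $M_h(\theta)$ is
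$$\min_{\mu',B}\ \sqrt T\|\mu^*-\mu'\|_{\widehat\Omega_T}\quad\text{s.t.}\quad BB'=\Sigma(\mu'),\quad B\in\mathcal R(\mu'),\quad\lambda_h(A(\mu'),B)\ge\ell_h.$$
Lower bounds are symmetric. This is GMM's program with the objective and the ellipsoid constraint exchanged. The quantile of the largest of the $2H$ distances is $c_T(\theta,\widehat\Omega_T)$.

The supremum in (3.2) is a global optimization problem. It will be expensive when $d$ is large, and we have not implemented it. Any upper bound on $\widehat r_T$ preserves validity. By contrast, Theorem 5.1 requires only GMM's baseline programs.

### 6.2. An example in which the two calibrations differ

Let $n=2$, $p=1$ and $\lambda=B_{21}$, and impose $b_1\ge0$ and $A_1b_1\ge0$. Let $P_0$ be Gaussian with
$$\Sigma=I_2,\qquad A_1=\tfrac12\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.$$
Near this point the restrictions say that $0\le B_{21}/B_{11}\le\min(u_1,u_2)$, where $u_i=-(A_1)_{i1}/(A_1)_{i2}$. Thus
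$$\underline v=0,\qquad\overline v=\min(f_1,f_2),\qquad f_i=u_i/\|(1,u_i)'\|_\Sigma.$$

By the delta method, each $f_i(\widehat\mu_T)$ has asymptotic variance $\sigma^2=3/4$. Of this, $1/2$ comes from its own row of $A_1$ and $1/4$ from a common term in $\Sigma$. The two estimates therefore have correlation $1/3$. By Corollary 3.1, our region has limiting coverage $1-\alpha$ at $P_0$, and $r^*$ solves
$$\Phi(-r)+\frac{\arccos(1/3)}{2\pi}e^{-r^2/2}=\alpha.$$
At the 68% level, $r^*\approx0.89$, whereas $\chi_7\approx2.85$.

The upper end point of $CS_T(\widehat r_T^B)$ is, to first order, the larger of the plug-in bound and its posterior $1-\alpha$ quantile. It is thus at most $\min_if_i(\widehat\mu_T)+z_{1-\alpha}\sigma/\sqrt T+o_p(T^{-1/2})$. Its limiting coverage is at most the probability that two standard normals with correlation $1/3$ both lie below $z_{1-\alpha}$. At the 68% level this is about 51%. Bayesian calibration alone does not give the frequentist guarantee.

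### 6.3. The closed-form radius in two applications

GMM's version of the labor market model of Baumeister and Hamilton (2015) has eight impact restrictions on two shocks and bounds on one long-run response. Thus $\nu=2$. A stable VAR with the specification of Uhlig (2005) has six variables, twelve lags, and sign restrictions on four responses to one shock at horizons 0 to 5. Thus $\nu=20$. Table 1 evaluates the radii. Part b of Theorem 5.1 covers the long-run restriction and horizons beyond $p$.

**Table 1. Radii at the 68% level**

| Model | $d$ | $H$ | $\chi_d$ | $\rho$ |
|---|---|---|---|---|
| Labor market, one response | 27 | 1 | 5.5 | 1.9 |
| Labor market, all responses | 27 | 84 | 5.5 | 3.2 |
| Monetary policy, one response | 453 | 1 | 21.6 | 4.8 |

## 7. Conclusion

Projection can be calibrated to exact asymptotic size while remaining valid for arbitrary identifying restrictions. For semialgebraic restrictions, one rule attains the smallest possible limiting radius at every interior process, up to an arbitrarily small floor.

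Two limitations remain. At singular points, our optimality result does not exclude rules whose radius stays random in the limit and is smaller in some samples. The calibrated radius is also costly to compute, so the closed-form radius is the more immediately usable of the two.

## Appendix A. Proof of Lemma 3.1

a) Distance functions of sets containing the origin are 1-Lipschitz and vanish at zero. For them, pointwise and locally uniform convergence define the same metrizable topology. By the Arzelà–Ascoli theorem, every sequence has a convergent subsequence.

The limit is again a distance function. Suppose that $\mathrm{dist}(\cdot,F_i)\to f$, and put $F=\{f=0\}$. The Lipschitz property gives $f\le\mathrm{dist}(\cdot,F)$. The points of $F_i$ nearest to $x$ are bounded, and they cluster at some $y\in F$ with $|x-y|=f(x)$. So $f=\mathrm{dist}(\cdot,F)$, and $\mathbb S$ is compact.

If $F_i\to F$, every point of $F$ is a limit of points of $F_i$, and every bounded sequence $y_i\in F_i$ clusters only in $F$. These two facts give upper and lower semicontinuity of $\min_{y\in F}\|x-y\|_\Omega$ in $(x,F,\Omega)$. Hence $S$ is continuous, and the law of $S(\Omega^{1/2}Z;N,\Omega)$ is weakly continuous in $(N,\Omega)$.

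The support of this law is the closure of a continuous image of $\mathbb R^d$, so it is an interval. Its quantile function is therefore continuous on $(0,1)$, and weak convergence implies convergence of quantiles. Thus $q$ is continuous.

b) After a linear change of coordinates, it suffices to show that $\{x:\mathrm{dist}(x,F)=r\}$ is Lebesgue null for closed $F$ and $r>0$. Take $x$ in this set and a nearest point $y\in F$. The open ball of radius $r$ around $y$ misses the set and has $x$ on its boundary. So the set has no point of density one, and it is null.

c) The first claim follows from the uniform continuity of $q$ on compact sets. The second follows from compactness and the continuous mapping theorem. ∎

## Appendix B. Proof of Theorem 3.3

We use two more standard facts, from the same sources as (S1) and (S2).

- **(S3)** A semialgebraic set is a finite union of points and of images of open cubes under semialgebraic $C^1$ embeddings. A semialgebraic map on an open set is $C^1$ outside a relatively closed semialgebraic subset of lower dimension.
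- **(S4)** A nonempty semialgebraic set $X$ satisfies $\dim(\overline X\setminus X)<\dim X$. If $X\subseteq\mathbb R^\kappa\times\mathbb R^l$ has dimension at most $\kappa$, the points of $\mathbb R^\kappa$ with an infinite fiber form a semialgebraic set of dimension less than $\kappa$.

Call $N$ a *local limit at $\mu_0$* if it is a subsequential limit of $N_T(\theta_T)$ for targets with $\sqrt T(\mu_T-\mu_0)$ bounded. Call $\mu_0$ *$\kappa$-flat* if there is a $\kappa$-dimensional subspace $W$ such that every component of every local limit contains a set of the form $\{x\in W:a'x\ge0\}$, with $0\neq a\in W$.

**Step 1.** *In a semialgebraic set $X$ of dimension $\kappa\ge1$, every point outside a countable union of lower-dimensional semialgebraic sets is $\kappa$-flat.*

By (S3), we may take $X=\varphi(O)$, where $O\subset\mathbb R^\kappa$ is an open cube and $\varphi$ is a semialgebraic $C^1$ embedding. Fix $h\le 2H$, a rational vector $w\in\mathbb R^d$ and a rational $\tau>0$. On $O\times(0,1)$ define
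$$g(y,\epsilon)=\sup\{v_h(\mu):|\mu-\varphi(y)-\epsilon w|\le\epsilon\tau\}.$$
Let $\widetilde g=g/(1+|g|)$, with value $-1$ where $g=-\infty$. This is a semialgebraic function that orders points as $g$ does. Let $\omega=\nabla_y\widetilde g/|\nabla_y\widetilde g|$, with $\omega=0$ where the gradient vanishes. By (S3), $\widetilde g$ is $C^1$ and $\omega$ is continuous outside a semialgebraic set $\Gamma$ of dimension at most $\kappa$.

Apply (S4) to $\Gamma$ and to the graph of $\omega$, which has dimension $\kappa+1$. For all $y_0\in O$ outside a semialgebraic set of dimension less than $\kappa$, we obtain two properties:

- the point $(y_0,0)$ is not in $\overline\Gamma$;
- the function $\omega$ has finitely many cluster values at $(y_0,0)$.

By the first property, the cluster set is a decreasing intersection of compact connected sets, so it is connected. By the second, it is a single point $\omega_0$.

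If $\omega_0=0$, then $\omega$ vanishes near $(y_0,0)$, since $|\omega|\in\{0,1\}$. Otherwise $\omega'u>0$ near $(y_0,0)$ whenever $\omega_0'u>0$. In both cases there is an open half-space $U\subset\mathbb R^\kappa$, with the origin on its boundary, such that for each $u\in U$,
$$g(y_0+\epsilon u,\epsilon)\ge g(y_0,\epsilon)\quad\text{for all small }\epsilon>0.\tag{B.1}$$

Now let $y_0$ avoid the exceptional sets of all the countably many triples $(h,w,\tau)$, and put $\mu_0=\varphi(y_0)$. Let $N$ be a local limit at $\mu_0$. Along a further subsequence, $\sqrt T(\mu_T-\mu_0)\to x_0$. Given $h$ and $\tau$, choose $w$ with $|w-x_0|<\tau$, and set $\epsilon=T^{-1/2}$.

For large $T$, the ball defining $g(y_0,\epsilon)$ contains $\mu_T$. Hence $g(y_0,\epsilon)$ is at least the level $\ell_h$ of $\theta_T$. By (B.1), the closed ball of radius $\epsilon\tau$ around $\varphi(y_0+\epsilon u)+\epsilon w$ meets $M_h(\theta_T)$. Subtracting $\mu_T$, dividing by $\epsilon$ and passing to the limit gives
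$$\mathrm{dist}\big(D\varphi(y_0)u,\ N_h\big)\le2\tau\qquad(u\in U).$$
Let $\tau\to0$ along a sequence for which the unit normals of the half-spaces $U$ converge. Since $N_h$ is closed, it contains a closed half of $W=D\varphi(y_0)\mathbb R^\kappa$.

**Step 2.** *The upper bound.*

Apply Step 1 to $\mathbb R^d$, then to each exceptional set, and continue in this way. Outside a countable union of semialgebraic sets of dimension at most $d-k$, every $\mu_0$ is $\kappa$-flat for some $\kappa\ge d-k+1$.

At such a point, decompose $\Omega^{1/2}Z$ along $W$ and its orthogonal complement for $\|\cdot\|_\Omega$. Every local limit satisfies
$$S(\Omega^{1/2}Z;N,\Omega)^2\le V+\max_{h\le2H}\max(\xi_h,0)^2.$$
Here the $\xi_h$ are standard normal, and $V\sim\chi^2_{d-\kappa}$ is independent of them. Condition on $V$ and use the union bound. The right side exceeds $x$ with probability at most
$$H\Pr(V+\xi_1^2>x)\le H\Pr(\chi^2_k>x).$$
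So $q(N,\Omega)^2\le\chi^2_{k,1-\alpha/H}$ for every local limit. By Lemma 3.1a, the same bound holds for $r^{*2}$.

**Step 3.** *Sharpness.*

Require $B$ to be lower triangular with positive diagonal, and let $\lambda=B_{11}=\Sigma_{11}^{1/2}$. Also require $k$ coordinates of $\mu$, other than $\Sigma_{11}$, to equal their values at $(A,\Sigma)=(0,I_n)$. The feasible reduced forms make up a relatively open subset of an affine space of dimension $d-k$. At each of them, the only local limit consists of two complementary halves of the corresponding subspace. Hence $S^2\sim\chi^2_{k+1}$. ∎

## Appendix C. Proof of Corollary 3.1

a) Take targets with $\mu_T\to\mu_0$. If $a_{hl}'x>0$ for all $l$, then $v_h(\mu_T+x/\sqrt T)\ge v_h(\mu_T)$ for large $T$. Such $x$ are dense in $N_h^0$. Thus every limit point $N$ of $N_T(\theta_T)$ has $N_h\supseteq N_h^0$, and $q(N,\Omega_0)\le q(N^0,\Omega_0)$.

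For $\mu_T=\mu_0$, a first-order expansion gives the reverse inclusions, so $N_T(\theta_T)\to N^0$. Hence $r^*=q(N^0,\Omega_0)$, and the supremum in (3.2) converges to it in probability. Some $N_h^0$ lies in a half-space with the origin on its boundary, so $r^*\ge z_{1-\alpha}>\underline r$. Exact coverage follows from (3.1) and Lemma 3.1.

For $\Theta^{\rm par}$, pick a nonconstant $v_h$ and targets at $\mu_0$ with $\ell_h\ge v_h(\mu_0)-1/T$. The $h$-th component still converges to $N_h^0$, so $\widehat r_T\ge z_{1-\alpha}-o_p(1)$ in that case too.

b) For fixed $x$, let $\theta_{T,x}$ be the target at $\mu_0+x/\sqrt T$. In the smooth case, $N_T(\theta_{T,x})\to N^0$. Under $P_{\mu_0+x/\sqrt T}$, the probability that $S_T(\theta_{T,x})\le\widehat r_T$ therefore tends to $1-\alpha$. Validity of $\widetilde r_T$, (3.1) and contiguity then give
$$P_0\big(\widetilde r_T<S_T(\theta_{T,x})\le\widehat r_T\big)\to0.\tag{C.1}$$

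Under $P_0$, put $\zeta_T=\sqrt T(\widehat\mu_T-\mu_0)$. Then $S_T(\theta_{T,x})=S(\zeta_T-x;N^0,\Omega_0)+o_p(1)$. Fix $\eta\in(0,r^*)$ and choose $x_1$ with $S(x_1;N^0,\Omega_0)=r^*-\eta$. Take a finite $\eta/2$-net, for $\|\cdot\|_{\Omega_0}$, of a large ball.

With limiting probability as close to one as desired, some $x$ in the net has $\zeta_T-x$ within $\eta/2$ of $x_1$. For that $x$, $r^*-2\eta<S_T(\theta_{T,x})\le\widehat r_T$ outside an event of vanishing probability. Applying (C.1) to the finitely many points of the net gives $P_0(\widetilde r_T>r^*-2\eta)\to1$. ∎

## Appendix D. Proof of Theorem 5.1

Take any $P_T\in\mathcal P$, with reduced form $\mu_T$, and any admissible $B_T$, with first columns $b_1,\dots,b_s$. By compactness, we may assume that $(\mu_T,B_T)$ converges. For $\mu$ near the limit, let $\beta(\Sigma)$ be the matrix with columns $b_j/(b_j'\Sigma^{-1}b_j)^{1/2}$. Define
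$$F(\mu)=(b_i'\Sigma^{-1}b_j)_{i<j\le s},\qquad\Psi(\mu)=\psi(A,\beta(\Sigma)),\qquad\Lambda_h(\mu)=\lambda_h(A,\beta(\Sigma)).$$
These maps depend on $T$, and they converge in $C^2$ near the limit point. At $\mu_T$ we have $F=0$ and $\Psi\in\mathcal D$, and $\Lambda_h$ is the value to be covered.

If $F(\mu)=0$, the columns of $\Sigma^{-1/2}\beta(\Sigma)$ are orthonormal. Then $\beta(\Sigma)$ extends to a matrix $B$ with $BB'=\Sigma$, and this matrix satisfies every cone restriction.

We also need the fact that the map
$$\mu\mapsto\Big((b_i'\Sigma^{-1}b_j)_{i\le j\le s},\ C_1(A)\beta(\Sigma),\dots,C_p(A)\beta(\Sigma)\Big)\tag{D.1}$$
has a surjective derivative, including at the limit. The first block depends only on $\Sigma$, and its derivative is onto because the $b_j$ are linearly independent. Next, $C_k(A)\beta$ equals $A_k\beta$ plus terms in $\Sigma,A_1,\dots,A_{k-1}$, and $A_k\mapsto A_k\beta$ is onto. So the derivative is block triangular with surjective diagonal blocks.

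**Part b.** Let $W_T$ be the kernel of the derivative of $(F,\Psi)$ at $\mu_T$. Its codimension is at most $\nu$. Let $W_{T,h}$ be the intersection of $W_T$ with the kernel of the derivative of $\Lambda_h$ at $\mu_T$. Put $\zeta_T=\sqrt T(\widehat\mu_T-\mu_T)$, and let $x_h=O_p(1)$ be the point of $W_{T,h}$ nearest to $\zeta_T$ in $\|\cdot\|_{\widehat\Omega_T}$.

At $\mu_T+x_h/\sqrt T$, the maps $F$, $\Psi$ and $\Lambda_h$ differ from their values at $\mu_T$ by $O_p(1/T)$. The derivative of $F$ is surjective, so by the implicit function theorem a further change of size $O_p(1/T)$ restores $F=0$. Call the resulting point $\widetilde\mu_h$. With probability tending to one, it satisfies the relaxed restrictions and generates a response within $\delta_T$ of the true one. Moreover,
$$\sqrt T\|\widehat\mu_T-\widetilde\mu_h\|_{\widehat\Omega_T}=\|\zeta_T-x_h\|_{\widehat\Omega_T}+o_p(1).$$

Let $N_T\in\mathbb S$ list each $W_{T,h}$ twice. By Lemma 3.1, it remains to show that $q(N_T,\Omega)\le\rho$ for all $T$ and $\Omega$. The squared distance from $\Omega^{1/2}Z$ to $W_{T,h}$, in $\|\cdot\|_\Omega$, is $\widetilde V+\widetilde\xi_h^2$. Here $\widetilde V$ is chi-square with at most $\nu$ degrees of freedom. The $\widetilde\xi_h$ are centered, jointly normal, have variances zero or one, and are independent of $\widetilde V$. The inequality of Šidák (1967) states that
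$$\Pr\big(\max_h|\widetilde\xi_h|\le t\big)\ge\prod_h\Pr(|\widetilde\xi_h|\le t).$$
Conditioning on $\widetilde V$ gives the required bound.

**Part a.** Now $(F,\Psi)$ consists of $\nu$ distinct coordinates of (D.1). Each $\Lambda_h$ is a function of a single coordinate $J_h$ of (D.1). This coordinate is $\Lambda_h$ itself if $k_h\ge1$, and $b_{j_h}'\Sigma^{-1}b_{j_h}$ if $k_h=0$.

Repeat the proof of part b with $J_h$ in place of $\Lambda_h$, omitting $J_h$ if it is already an entry of $\Psi$. The derivative of $(F,\Psi,J_h)$ is surjective, so the $O_p(1/T)$ correction can restore all of these values exactly. No relaxation is needed.

**Part c.** Let $\mathcal K_j$ be the ray through $e_j$, and let $\mathcal D=\{0\}$. Let $\psi$ and the $\lambda_h$ be $m+H$ distinct responses to the first $s$ shocks at horizons $1,\dots,p$. Take the Gaussian process with $A=0$ and $\Sigma=I_n$, for which $\Omega_0$ is diagonal.

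Near this point the feasible reduced forms make up the manifold $\{F=0,\Psi=0\}$. On it, $\lambda_h$ is point identified and equals $\Lambda_h$. At $\mu_0$, the derivatives of the entries of $F$, $\Psi$ and $\Lambda$ are, up to sign, distinct coordinate functionals. Hence $S_T^2\overset{d}{\to}V+\max_h\xi_h^2$, with independent terms as in the definition of $\rho$. By (3.1), every constant radius below $\rho$ has limiting coverage less than $1-\alpha$. ∎
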